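\documentclass[final,leqno]{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Positivity-preserving schemes of arbitrary weak order for the rough Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the simulation of the rough Heston model, whose variance solves a fractional equation with a deterministic and a random singular source term. To our knowledge, the time stepping schemes proposed for this model have no proved rate of convergence. We discretize the deterministic source and the fractional kernel by quadrature rules, chosen so that all weights are nonnegative, and resolve each time step with one inverse Gaussian variable. We prove that the joint law of the log-price at $m$ monitoring dates converges in total variation with any prescribed algebraic order in the number $N$ of steps. If the degree of the scheme grows with $N$, the rate is $\exp(-cN^{1/5})$, and accuracy $\varepsilon$ needs a number of steps that is polynomial in $m$ and $\log(1/\varepsilon)$. The results hold for every Hurst index $H\in(0,1/2)$, without smoothness of the payoff or a Feller-type condition.
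\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{ID SCHEMES FOR THE ROUGH HESTON MODEL}{ID SCHEMES FOR THE ROUGH HESTON MODEL}

\section{Introduction}
In equity markets the increments of the spot variance $V$ are observed to scale like
$$\E|V_{t+\tau}-V_t|^2\simeq \tau^{2H},$$
with $H$ near $0.1$, far below the Brownian value $1/2$ \cite{GJR}. A standard model with this property is the rough Heston model \cite{ER}. With $\alpha=H+\frac12\in(\frac12,1)$, the variance and the log-price $X$ satisfy
\begin{equation*}\tag{$\spadesuit$}
\begin{aligned}
V_t&=v_0+J^\alpha(\lambda\theta-\lambda V)(t)+\frac{\nu}{\Gamma(\alpha)}\int_0^t(t-r)^{\alpha-1}dZ_r,\\
X_t&=-\frac12\int_0^tV_r\,dr+\rho Z_t+\bar\rho Z^\perp_t,\qquad 0\le t\le T.
\end{aligned}
\end{equation*}
Here $Z=\int\sqrt V\,dB$ and $Z^\perp=\int\sqrt V\,dB^\perp$ for independent Brownian motions $B$ and $B^\perp$. The parameters satisfy $v_0,\nu>0$, $\lambda,\theta\ge0$, $|\rho|<1$ and $\bar\rho=\sqrt{1-\rho^2}$. For $\beta>0$ we write
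$$J_a^\beta f(t)=\frac1{\Gamma(\beta)}\int_a^t(t-r)^{\beta-1}f(r)\,dr,\qquad J^\beta=J_0^\beta .$$
The system $(\spadesuit)$ has a continuous weak solution with $V\ge0$, unique in law. Moreover $\sup_{t\le T}\E V_t<\infty$, and $e^X$ is a martingale \cite[Lemma 3.1, Theorem 7.1]{ALP}.

Let $\kappa(t)=t^{-\alpha}/\Gamma(1-\alpha)$, so that $J^\alpha\kappa=1$. With the Riemann--Liouville derivative $\partial_t^\alpha=\partial_tJ^{1-\alpha}$, the first equation of $(\spadesuit)$ takes the form
\begin{equation*}\tag{$\heartsuit$}
\partial_t^\alpha V+\lambda V=g(t)+\nu\,\partial_tZ,\qquad g(t):=v_0\kappa(t)+\lambda\theta .
\end{equation*}
Both source terms are singular: $g$ is unbounded at $t=0$, and $\partial_tZ$ is a white noise with the non-Lipschitz intensity $\sqrt V$.

A payoff depending on one date can be priced by Fourier inversion \cite{ER}. For a payoff $f(X_{T/m},X_{2T/m},\dots,X_T)$, the cost of such an inversion grows exponentially in $m$, and one turns to simulation. The question is then how fast the law of a discrete model can approach that of $(\spadesuit)$. The theory for other rough models does not answer it. The strong order $H$ of the Euler scheme requires Lipschitz coefficients \cite{RTY1}, and the weak order $\min\{3H+\frac12,1\}$ in \cite{FSW,Gas} concerns volatilities that are functions of a Gaussian process.

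Two families of methods have been developed for $(\spadesuit)$. The first replaces the fractional kernel by a sum of exponentials \cite{AE}. The weak error of this replacement decays faster than any power of the number of factors \cite{BB1}, but the resulting diffusion still has to be discretized in time. Second-order schemes have been constructed for a fixed sum of exponentials \cite{Alf}, and second order was observed numerically in \cite{BB2}. The second family discretizes the Volterra equation or its time integral directly. It includes moment matching \cite{Gat}, Euler-type schemes \cite{RTY2}, and the inverse Gaussian scheme of Abi Jaber and Attal \cite{AJ,AA}, which is the closest to the present work. Convergence in law is proved in \cite{AA,RTY2}, without a rate. We know of no proved rate for a time stepping scheme for $(\spadesuit)$, and of no such scheme with an observed order above two.

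For deterministic subdiffusion equations, Chen, Shi and Zhou \cite{CSZ} showed that a singular source need not lower the order: one integrates it several times and then applies a discrete derivative of the same order. This ID method was extended to higher orders in \cite{SC}. It cannot be applied to $(\heartsuit)$ as it stands, because high-order difference formulas have weights of both signs, whereas a discrete variance must be nonnegative.

In this paper we construct quadrature rules of every order with nonnegative weights. We call these ID weights because, much as in the ID method, they can be written as a derivative of an approximation to a repeated integral. We apply them to the source $g$ and to the kernel of $\partial_t^\alpha$, and we treat the noise through its first integral. The resulting ID$(p+1)$-IG scheme draws one inverse Gaussian (IG) and one Gaussian variable in each of its $N$ steps. Let $\dtv$ be the total variation distance between the law of $(X_{T/m},\dots,X_T)$ and the law of its approximation. Theorem \ref{T:alg} gives, for each fixed degree $p\ge1$,
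$$\dtv\le C N^{-p-1}(\log N)^C .$$
Theorem \ref{T:exp} lets $p$ grow and gives
$$\dtv\le\varepsilon\quad\text{with}\quad N\le C m^3\big(m\log(2m)+\log(1/\varepsilon)\big)^5,$$
where $C$ depends on neither $m$ nor $\varepsilon$. Nonnegativity of the weights plays two roles. It makes the scheme a probability model, and it gives the associated discrete Riccati equation a maximum principle that is uniform in the Fourier variable.

Several ingredients are borrowed. The inverse Gaussian step and its link with an implicit discretization of the Riccati equation are from \cite{AJ,AA}. Nonnegative quadrature on dense nodes goes back to \cite{Wil}, and our duality proof is of the kind used in \cite{MNW}. Lemmas \ref{L:lin}--\ref{L:cf} are versions of results in \cite{AE,ALP,ER}, proved here in the form we need. We also use the parameter trick of \cite{Ang} and discrete barriers as in \cite{Kop}.

Section 2 defines the scheme and represents the exact and the discrete characteristic functions. Section 3 estimates their difference, and Section 4 derives the total variation bounds. Section 5 discusses implementation, and Section 6 concludes.

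\section{ID$(p+1)$-IG method}
The letters $c,c_0,c_1,\dots$ denote positive constants that depend only on $\alpha,\lambda,\theta,\nu,\rho,v_0,T$. In particular, they do not depend on $m$ or on the discretization parameters. The symbol $\tau$ marks discrete quantities.

We work in the reversed time $s=T-t$. Put $\Delta=T/m$ and $S_k=k\Delta$ for $0\le k\le m$, and let $\varrho(s)$ be the distance from $s$ to $\{S_0,\dots,S_m\}$. If $y$ is bounded and is smooth near $s$, then $\partial_s^\alpha y(s)$ equals
\begin{equation}\label{e:D}
\D y(s):=\kappa(s)y(s)+\alpha\int_0^s y[s,r]\,\kappa(s-r)\,dr,\qquad y[s,r]:=\frac{y(s)-y(r)}{s-r}.
\end{equation}

\subsection{Discretization schemes}
Fix integers $p,\ell,K\ge1$ and $M\ge12$, and put $\delta=2^{-\ell-1}\Delta$. Split each half of each interval $[S_{k-1},S_k]$ into a \emph{core}, where $\varrho\le\delta$, and $\ell$ layers, where $2^{j-1}\delta\le\varrho\le2^j\delta$ for $j=1,\dots,\ell$. Divide every core and every layer into $M$ equal \emph{elements}. The lengths of neighbouring elements differ by a factor of at most $2$, and every element $E$ satisfies
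\begin{equation}\label{e:mesh}
|E|\le \max\{\delta,\varrho(s)\}/M\qquad\forall s\in E .
\end{equation}
Divide each element into $K$ equal cells. The midpoints of the cells are the nodes $s_1<\dots<s_N$, where
$$N=2m(\ell+1)MK .$$

Let $\omega$ be a positive integrable function on $I=[a,b]$. We call numbers $q_j$, attached to the nodes $s_j\in(a,b)$, \emph{ID weights of $\omega$ on $I$} if
\begin{equation}\label{e:ID}
\sum_j q_j\frac{(b-s_j)^r}{r!}=J_a^{r+1}\omega(b),\qquad r=0,1,\dots,p .
\end{equation}
Thus the spline $\sum_jq_j(s-s_j)_+^p/p!$ matches the $(p+1)$-fold integral $J_a^{p+1}\omega$ and its first $p$ derivatives at both ends of $I$. The discrete source, which has mass $q_j$ at $s_j$, is the $(p+1)$st derivative of this spline. Equivalently, $\sum_jq_jP(s_j)=\int_IP\omega$ for all $P\in\mathbb P_p$, the polynomials of degree at most $p$. If the weights are nonnegative, it follows that
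\begin{equation}\label{e:quad}
\Big|\int_If\omega-\sum_jq_jf(s_j)\Big|\le2\inf_{P\in\mathbb P_p}\sup_I|f-P|\int_I\omega .
\end{equation}

\begin{lemma}\label{L:pos}
Let every point of $I=[a,b]$ lie within $2|I|/K$ of a node in $(a,b)$. Suppose that $\omega(s)=\kappa(b-s)$, or that $\sup_I\omega\le3\inf_I\omega$. There is $c_0$, depending only on $\alpha$, such that $\omega$ has nonnegative ID weights on $I$ whenever $K\ge c_0p^2$.
\end{lemma}
\begin{proof}
We use the Markov inequality with a Jacobi weight, a special case of the one for doubling weights in \cite{MT}: for $0\le\beta<1$,
$$\int_0^1|P'(x)|x^{-\beta}dx\le C_\beta\,p^2\int_0^1|P(x)|x^{-\beta}dx\qquad\forall P\in\mathbb P_p .$$
Taking $\beta=\alpha$ or $\beta=0$, we get $\int_I|P'|\omega\le cp^2|I|^{-1}\int_I|P|\omega$ in both cases.

Put $h=2|I|/K$ and $I_y=I\cap[y-h,y+h]$. Then $\int_{I_y}\omega\le ch\,\omega(y)$ for $y\in(a,b)$. For $\omega(s)=\kappa(b-s)$ this is seen by treating $b-y\ge2h$ and $b-y<2h$ separately.

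Let $P\in\mathbb P_p$ be real and nonnegative at the nodes in $(a,b)$. Its negative part satisfies $P_-(s)\le\int_{I_s}|P'|$. By Fubini's theorem,
$$\int_IP_-\omega\le ch\int_I|P'|\omega\le\frac{cp^2}{K}\int_I|P|\omega\le\frac12\int_I|P|\omega$$
if $c_0$ is large. Hence $\int_IP\omega\ge0$. By Farkas' lemma, the functional $P\mapsto\int_IP\omega$ is a nonnegative combination of the evaluations at the nodes.
\end{proof}

From now on we assume $K\ge c_0p^2$. Let $s_n$ lie in an element $E$ with left neighbour $E^-$. The \emph{windows} of $s_n$ are the interval $I_n=E^-\cup(E\cap[0,s_n])$ and all elements to the left of $E^-$. They partition $[0,s_n]$.

Lemma \ref{L:pos} applies to $\omega(s)=\kappa(s_n-s)$ on each window. On $I_n$, the gaps between nodes are at most $2|E^-|/K\le 2|I_n|/K$. Any other window $I$ has distance at least $|I|/2$ from $s_n$, so $\omega$ varies on it by a factor of at most $3^\alpha$. Let $q_{nj}\ge0$, $j<n$, be the resulting weights. If $s_n$ lies in the first element, put $q_{nj}=0$. We approximate \eqref{e:D} by
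\begin{equation}\label{e:Dtau}
\D_\tau y_n:=\kappa(s_n)y_n+\alpha\sum_{j<n}q_{nj}\frac{y_n-y_j}{s_n-s_j}=d_ny_n-\sum_{j<n}w_{nj}y_j,
\end{equation}
where $w_{nj}=\alpha q_{nj}/(s_n-s_j)\ge0$ and $d_n=\kappa(s_n)+\sum_{j<n}w_{nj}$. Applying Lemma \ref{L:pos} on every element to $\kappa(T-s)$ and to $1$, we also obtain ID weights $g_n\ge0$ of the source $g(T-s)$.

Formally, testing $(\heartsuit)$ with $y(T-t)$ gives
$$\int_0^T(\D y+\lambda y)(T-t)\,V_t\,dt=\int_0^Ty(T-t)\big(g(t)\,dt+\nu\,dZ_t\big).$$
We replace $\D$ by $\D_\tau$, and we replace $V_t\,dt$, $dZ_t$ and $g(t)\,dt$ by masses $\xi_n$, $\zeta_n$ and $g_n$ at the times $T-s_n$. This leads to the following scheme, run for $n=N,N-1,\dots,1$, that is, forward in $t$:
\begin{equation}\label{e:scheme}
\text{ID$(p+1)$-IG method:}\qquad
\left\{\begin{aligned}
&a_n=g_n+\sum_{j>n}w_{jn}\xi_j,\\
&(d_n+\lambda)\xi_n=a_n+\nu\zeta_n,\\
&\chi_n=-\tfrac12\xi_n+\rho\zeta_n+\bar\rho\sqrt{\xi_n}\,G_n .
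\end{aligned}\right.
\end{equation}
The integrated noise $Z$ is a Brownian motion run with the clock $\int V\,dt$. Accordingly, as in \cite{AJ,AA}, the second equation is solved by
$$\xi_n=\inf\{x\ge0:(d_n+\lambda)x-\nu B_n(x)=a_n\},\qquad\zeta_n=B_n(\xi_n).$$
The $B_n$ are Brownian motions, the $G_n$ are standard normal variables, and all are independent.

Since the weights are nonnegative, $a_n\ge0$ and $\xi_n\ge0$ for all $n$. Given the earlier steps, $\xi_n$ is inverse Gaussian with mean $a_n/(d_n+\lambda)$ and shape $a_n^2/\nu^2$, and $\xi_n=0$ if $a_n=0$. The discrete log-price is $X^\tau_t=\sum_{T-s_n<t}\chi_n$.

\subsection{Solution representation for $(\spadesuit)$}
For $1\le k\le m$ let
$$Y_k=X_{T-S_{k-1}}-X_{T-S_k},\qquad Y_k^\tau=\sum_{S_{k-1}<s_n<S_k}\chi_n .$$
The vectors $Y$ and $Y^\tau$ are the images of the exact and the discrete log-prices at the $m$ dates under the same linear bijection. For $u\in\mathbb R^m$ put
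$$\phi(u)=\E e^{\ii u\cdot Y},\qquad\phi_\tau(u)=\E e^{\ii u\cdot Y^\tau}.$$
We identify $u$ with the step function $u(s)=u_k$ on $(S_{k-1},S_k]$. The fractional Riccati equation is
\begin{equation}\label{e:ric}
\psi=J^\alpha F(u,\psi),\qquad F(u,z):=-\tfrac12(u^2+\ii u)+(\ii\rho\nu u-\lambda)z+\tfrac12\nu^2z^2 .
\end{equation}

\begin{lemma}\label{L:lin}
Let $a$ and $r$ be measurable on a subinterval $(0,b)$ of $(0,T)$, with $a$ and $r/\kappa$ bounded. Then $y=J^\alpha(ay+r)$ has a unique bounded solution, and

{\rm(i)} if $a$ is real and $r\ge0$, then $y\ge0$;

{\rm(ii)} if $\re a\le0$, then $|y|\le J^\alpha|r|$.
\end{lemma}
\begin{proof}
The Neumann series converges, because $J^\alpha\kappa=1$ and $J^{n\alpha}1\le T^{n\alpha}/\Gamma(1+n\alpha)$. For $\Lambda>0$, the Mittag-Leffler kernel $e_\Lambda(s)=s^{\alpha-1}E_{\alpha,\alpha}(-\Lambda s^\alpha)$ satisfies $0\le e_\Lambda\le s^{\alpha-1}/\Gamma(\alpha)$. The equation is equivalent to
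$$y=e_\Lambda*\big((\Lambda+a)y+r\big).$$
For (i), take $\Lambda\ge\|a\|_\infty$; then every term of the Neumann series of this equation is nonnegative. For (ii), note that $|\Lambda+a|\le\Lambda+\epsilon$ with $\epsilon=\|a\|_\infty^2/(2\Lambda)$. Comparing the series term by term gives $|y|\le y_\epsilon$, where $y_\epsilon=J^\alpha(\epsilon y_\epsilon+|r|)$. Now let $\Lambda\to\infty$.
\end{proof}

\begin{lemma}\label{L:ric}
Let $R\ge\max\{1,|u|_\infty\}$. Equation \eqref{e:ric} has a unique continuous solution on $[0,T]$, and
\begin{equation}\label{e:bounds}
\re\psi\le0,\qquad|\psi|\le cR,\qquad|\psi(s)-\psi(r)|\le cR^2|s-r|^\alpha .
\end{equation}
For $0\le a<s\le T$ we have
\begin{equation}\label{e:restart}
\psi(s)=J_a^\alpha\big[F(u,\psi)+h_a(\cdot-a)\big](s),\qquad h_a(z):=-\int_0^a\kappa'(a+z-r)\psi(r)\,dr .
\end{equation}
\end{lemma}
\begin{proof}
By the contraction principle, a unique local solution exists and can be continued as long as it stays bounded. Write $\psi=x+\ii v$ and $Q=u^2+2\rho\nu uv+\nu^2v^2$, so that $Q\ge\bar\rho^2u^2$. Then
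\begin{equation}\label{e:reim}
\re F=(\tfrac12\nu^2x-\lambda)x-\tfrac12Q,\qquad\im F=(\nu^2x-\lambda)v+\rho\nu ux-\tfrac12u .
\end{equation}
Lemma \ref{L:lin}(i) gives $x\le0$.

The functions $y=R/\nu\pm v$ solve $y=J^\alpha((\nu^2x-\lambda)y+r)$ with
$$r=(R/\nu)(\kappa+\lambda)-\nu x(R\mp\rho u)\mp u/2\ge-R/2 .$$
Apply (i) to the positive part of $r$ and (ii) to its negative part. This gives $y\ge-cR$, hence $|v|\le cR$, and so $Q\le\nu^2A^2$ for some constant $A=cR$.

The function $y=x+A$ solves
$$y=J^\alpha\big[\tfrac12\nu^2(x-A)y+A\kappa-\lambda x+\tfrac12(\nu^2A^2-Q)\big].$$
By (i), $x\ge-A$. Thus the solution is global, $|\psi|\le cR$ and $|F(u,\psi)|\le cR^2$. The H\"older bound follows from \eqref{e:ric}.

Finally, $J^{1-\alpha}\psi=J^1F(u,\psi)$. Subtracting the values of this identity at $s$ and at $a$ gives $J_a^{1-\alpha}\psi=J_a^1[F(u,\psi)+h_a(\cdot-a)]$. We obtain \eqref{e:restart} by applying $J_a^\alpha$ and differentiating.
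\end{proof}

\begin{lemma}\label{L:cf}
For every $u\in\mathbb R^m$,
$$\phi(u)=\exp\Big(\int_0^T\psi(s)\,g(T-s)\,ds\Big).$$
\end{lemma}
\begin{proof}
Put $\Psi(t)=\psi(T-t)$, $\tilde u(t)=u(T-t)$ and $f=F(\tilde u,\Psi)$. Fix $t\le T$ and let $h(r)=h_{T-t}(t-r)$ for $r<t$. Then $|h(r)|\le cR(t-r)^{-\alpha}$, and $\re h\le0$ because $\kappa'<0$. By \eqref{e:restart},
$$\Psi(r)=\frac1{\Gamma(\alpha)}\int_r^t(r'-r)^{\alpha-1}(f+h)(r')\,dr',\qquad r<t .$$
Multiply the first equation of $(\spadesuit)$ by $f+h$ and integrate over $(0,t)$. The stochastic Fubini theorem applies, since $f+h$ is integrable, $\alpha>1/2$ and $\E V$ is bounded. It yields
\begin{equation}\label{e:fub}
\int_0^t(f+h)V\,dr=\int_0^t\Psi\,(g-\lambda V)\,dr+\nu\int_0^t\Psi\,dZ .
\end{equation}
Let $\mathcal M=\int(\nu\Psi+\ii\rho\tilde u)\,dZ+\ii\bar\rho\int\tilde u\,dZ^\perp$. The definition of $F$ and \eqref{e:fub} give
\begin{align*}
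\mathcal M_t-\tfrac12\langle\mathcal M\rangle_t
&=\ii\int_0^t\tilde u\,dX+\nu\int_0^t\Psi\,dZ-\int_0^t(f+\lambda\Psi)V\,dr\\
&=\ii\int_0^t\tilde u\,dX+\int_0^thV\,dr-\int_0^t\Psi g\,dr .
\end{align*}
The real part is at most $cR$. Hence the continuous local martingale $\exp(\mathcal M-\frac12\langle\mathcal M\rangle)$ is bounded and has mean one. For $t=T$ we have $h=0$, and the formula follows.
\end{proof}

\subsection{Discrete solution representation for \eqref{e:scheme}}
The scheme has the same structure, with $\D_\tau$ in place of $\D$.

\begin{lemma}\label{L:dcf}
For every $u\in\mathbb R^m$ there are $\psi_1,\dots,\psi_N$ with $\re\psi_n\le0$ such that
\begin{equation}\label{e:dric}
\D_\tau\psi_n=F(u(s_n),\psi_n),\qquad\phi_\tau(u)=\exp\Big(\sum_{n=1}^Ng_n\psi_n\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\E_n$ denote conditional expectation given $(B_j,G_j)_{j>n}$. Write $b=d_n+\lambda$ and $u=u(s_n)$. The first passage time $\xi_n$ has the Laplace transform
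$$\E_ne^{-z\xi_n}=\exp\big(a_n(b-\sqrt{b^2+2\nu^2z})/\nu^2\big),\qquad\re z\ge0 .$$
Suppose that $\psi_j$ with $\re\psi_j\le0$ is defined for $j<n$, and put $\Sigma_n=\sum_{j<n}w_{nj}\psi_j$. Integrating out $G_n$ and using $\zeta_n=(b\xi_n-a_n)/\nu$, we find
\begin{equation}\label{e:step}
\E_n\exp(\ii u\chi_n+\Sigma_n\xi_n)=e^{a_n\psi_n},\qquad
\psi_n:=\frac{b-\sqrt{b^2+2\nu^2z}}{\nu^2}-\frac{\ii\rho u}{\nu},
\end{equation}
with $z=\frac12\bar\rho^2u^2+\frac12\ii u-\ii\rho ub/\nu-\Sigma_n$. Since $\re z\ge0$, the square root has real part at least $b$, so $\re\psi_n\le0$.

The number $y=\psi_n+\ii\rho u/\nu$ satisfies $\frac12\nu^2y^2-by=z$. Expanding this gives $F(u,\psi_n)=d_n\psi_n-\Sigma_n$, the first part of \eqref{e:dric}. Induction on $n$, using \eqref{e:step}, shows that
$$\phi_\tau(u)=\E\exp\Big(\ii\sum_{k\ge n}u(s_k)\chi_k+\sum_{j<n}\psi_j\Big(g_j+\sum_{k\ge n}w_{kj}\xi_k\Big)\Big),\qquad 1\le n\le N+1.$$
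The case $n=N+1$ is the second part.
\end{proof}

\section{Convergence analysis: Characteristic function}
In this section we compare \eqref{e:dric} with \eqref{e:ric}. Throughout, $R\ge\max\{1,|u|_\infty\}$.

\subsection{Auxiliary lemmas}
The function $\psi$ is singular at the dates $S_k$. Between them it is analytic, with a radius that depends polynomially on $R$.

\begin{lemma}\label{L:an}
There is $c_*\in(0,\frac12]$ with the following property. Put $\gamma=c_*R^{-2}$. If $\varrho(s)>0$, then $\psi$ extends holomorphically to the disc with centre $s$ and radius $\gamma\varrho(s)$, and $|\psi|\le cR$ on this disc.
\end{lemma}
\begin{proof}
Let $s\in(S_{k-1},S_k)$ and $a=S_{k-1}$. Write $F=F(u_k,\cdot)$, $h=h_a$ and $y(z)=\psi(a+z)$. By \eqref{e:restart}, $y=J^\alpha(F(y)+h)$ on $(0,\Delta]$.

For $z>0$, the function $\mu\mapsto\mu^\alpha h(\mu z)$ is holomorphic on $|\mu-1|<3/4$ and bounded there by $cRz^{-\alpha}$. Cauchy's estimate gives
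$$|\mu^\alpha h(\mu z)-h(z)|\le cR\,|\mu-1|\,z^{-\alpha},\qquad|\mu-1|\le\tfrac12 .$$
For complex $\mu$ with $|\mu-1|<\gamma$, consider the equation
\begin{equation}\label{e:mu}
y_\mu=\mu^\alpha J^\alpha\big(F(y_\mu)+h(\mu\,\cdot)\big)\qquad\text{on }(0,\Delta].
\end{equation}
With $y_\mu=y+e$ it reads $e=J^\alpha(F'(y)e+\mathcal N_\mu(e))$, where
$$\mathcal N_\mu(e)=\tfrac12\nu^2e^2+(\mu^\alpha-1)F(y+e)+\mu^\alpha h(\mu\,\cdot)-h .$$
Let $\mathcal T_\mu e$ be the solution $\tilde e$ of $\tilde e=J^\alpha(F'(y)\tilde e+\mathcal N_\mu(e))$. We have $\re F'(y)=\nu^2\re y-\lambda\le0$, so Lemma \ref{L:lin}(ii) applies.

Consider the ball $\|e\|_\infty\le\epsilon\le1$ of bounded continuous functions on $(0,\Delta]$. On this ball, $\|\mathcal T_\mu e\|_\infty\le c(\epsilon^2+\gamma R^2)$, and $\mathcal T_\mu$ has Lipschitz constant at most $c(\epsilon+\gamma R)$. Choose first $\epsilon$ and then $c_*$ small. Then $\mathcal T_\mu$ is a contraction of the ball, uniformly in $\mu$. Its iterates starting from $0$ are holomorphic in $\mu$, and hence so is the fixed point.

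For real $\mu$, the function $y(\mu z)$ solves \eqref{e:mu} as long as $z,\mu z\le\Delta$. It therefore equals $y_\mu(z)$ there, by uniqueness of bounded solutions. Take $z=s-a\ge\varrho(s)$. Then $a+\mu z\mapsto y_\mu(z)$ is the required extension.
\end{proof}

\begin{lemma}\label{L:max}
The operator $\D_\tau$ has the following properties.

{\rm(i)} If $\D_\tau y_n\le\beta_ny_n$ with $\beta_n\le0$ for all $n$, then $y_n\le0$ for all $n$.

{\rm(ii)} If $\D_\tau e_n=\beta_ne_n+r_n$ with $\re\beta_n\le0$, and $\D_\tau b_n\ge|r_n|$ for all $n$, then $|e_n|\le b_n$.

{\rm(iii)} We have $\D_\tau1\ge\kappa(T)$. For every $\eta\ge\delta$ there is a grid function $b^\eta$ with
$$0\le b_n^\eta\le cm\eta^\alpha,\qquad\D_\tau b^\eta_n\ge\mathbf 1_{\{\varrho(s_n)\le\eta\}} .$$
\end{lemma}
\begin{proof}
Part (i) follows by induction from $d_n>0$ and $w_{nj}\ge0$. In (ii) we have
$$d_n|e_n|\le|d_n-\beta_n|\,|e_n|\le\sum_{j<n}w_{nj}|e_j|+|r_n|,$$
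so (i) applies to $|e|-b$. The first claim of (iii) is immediate from \eqref{e:Dtau}.

For a date $S$ let $b_S(s)=\min\{(s-S+2\eta)_+,3\eta\}$. This function is nonnegative and nondecreasing, so all terms of $\D_\tau b_S$ in the first form of \eqref{e:Dtau} are nonnegative.

Let $|s_n-S|\le\eta$. If $s_n\le\eta$, then $\D_\tau b_S(s_n)\ge\kappa(\eta)\eta$. Suppose instead that $s_n>\eta$. By \eqref{e:mesh} and $M\ge12$, the windows of $s_n$ that meet $[s_n-\eta/2,s_n]$ have length at most $\eta/2$. They therefore lie in $[s_n-\eta,s_n]$, where $b_S$ has slope $1$. Hence $\D_\tau b_S(s_n)\ge\alpha\int_0^{\eta/2}\kappa$.

In both cases $\D_\tau b_S(s_n)\ge c\eta^{1-\alpha}$. A suitable multiple of $\eta^{\alpha-1}\sum_{k=0}^mb_{S_k}$ is then the required $b^\eta$.
\end{proof}

\subsection{Error analysis for the characteristic function}
Put $c_1=12/c_*$ and assume that
\begin{equation}\label{e:sigma}
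\sigma:=\frac{c_1R^2}{M}=\frac{12}{\gamma M}\le\frac12 .
\end{equation}
No node is a date. By Lemma \ref{L:an}, $\psi$ is smooth near each node, so $\D\psi(s_n)=F(u(s_n),\psi(s_n))$. The truncation error is
$$r_n:=\D_\tau\psi(s_n)-F(u(s_n),\psi(s_n)).$$

\begin{lemma}\label{L:trunc}
Let \eqref{e:sigma} hold and let $\eta=2^{-\ell/3}\Delta$. Then $|r_n|\le cR^2N$ for all $n$. If $\varrho(s_n)>\eta$, then
$$|r_n|\le cR^3\sigma^{p+1}\varrho(s_n)^{-\alpha}+cR^2m\,2^{-2\ell/3}.$$
\end{lemma}
\begin{proof}
By \eqref{e:bounds} and $\psi(0)=0$, both $|F(u,\psi)|$ and $|\kappa\psi|$ are at most $cR^2$. On a window $I$ of $s_n$, the weights $q_{nj}$ sum to at most $c|I|^{1-\alpha}$, and their nodes satisfy $s_n-s_j\ge|I|/(3K)$. Since $|\psi[s_n,s_j]|\le cR^2(s_n-s_j)^{\alpha-1}$, each window contributes at most $cR^2K$ to $\D_\tau\psi(s_n)$. There are at most $N/K$ windows, which proves the first bound.

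Now let $\varrho(s_n)>\eta$, and note that $\eta\ge2\delta$. Then $r_n/\alpha$ is the sum over the windows of the quadrature errors for $f(s)=\psi[s_n,s]$ with weight $\kappa(s_n-s)$.

On the windows that are elements of a core we have $s_n-s\ge\eta/2$. There $|f|\le cR^2\eta^{\alpha-1}$ and $\kappa(s_n-s)\le c\eta^{-\alpha}$. These windows have total length at most $2m\delta$. By \eqref{e:quad}, they contribute at most $cR^2m\delta/\eta\le cR^2m2^{-2\ell/3}$.

Every other window $I$ contains a point $s_I$ with $|I|\le3\varrho(s_I)/M$; for $I=I_n$ take $s_I=s_n$. Put $\varrho_I=\gamma\varrho(s_I)$, so that $|I|\le\sigma\varrho_I/4$. We claim that $f$ is holomorphic on the disc $|z-s_I|<\varrho_I/4$ and that, on this disc,
\begin{equation}\label{e:fb}
|f(z)|\le\frac{cR}{\max\{\varrho_I,|s_n-s_I|\}} .
\end{equation}
If $|s_n-s_I|\ge\varrho_I/2$, then $|s_n-z|\ge|s_n-s_I|/2$, and the claim follows from Lemma \ref{L:an}. Otherwise the singularity at $s_n$ is removable, and we apply the maximum modulus principle on the disc of radius $\varrho_I$.

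Since $\varrho$ is $1$-Lipschitz, $\gamma\le1$ and $|I|\le\varrho_I$, the denominator in \eqref{e:fb} is at least $c(\gamma\varrho(s_n)+s_n-s)$ for all $s\in I$. The Taylor polynomial of degree $p$ at $s_I$ approximates $f$ on $I$ to within $2\sigma^{p+1}$ times the bound in \eqref{e:fb}. By \eqref{e:quad}, these windows contribute at most
$$cR\sigma^{p+1}\int_0^\infty\frac{x^{-\alpha}\,dx}{\gamma\varrho(s_n)+x}\le cR\sigma^{p+1}(\gamma\varrho(s_n))^{-\alpha}.$$
It remains to use $\gamma^{-\alpha}\le cR^2$.
\end{proof}

\begin{theorem}[ID$(p+1)$-IG]\label{T:cf}
Let $R\ge1$, $K\ge c_0p^2$ and $M\ge2c_1R^2$. Then for all $u\in\mathbb R^m$ with $|u|_\infty\le R$,
$$|\phi(u)-\phi_\tau(u)|\le\mathcal E(R):=cm\Big(\ell R^3\Big(\frac{c_1R^2}{M}\Big)^{p+1}+R^2N\,2^{-\ell/6}\Big).$$
\end{theorem}
\begin{proof}
The error $e_n=\psi_n-\psi(s_n)$ satisfies
$$\D_\tau e_n=\beta_ne_n-r_n,\qquad\beta_n=\ii\rho\nu u(s_n)-\lambda+\tfrac12\nu^2\big(\psi_n+\psi(s_n)\big).$$
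By Lemmas \ref{L:ric} and \ref{L:dcf}, $\re\beta_n\le0$.

Let $\eta$ be as in Lemma \ref{L:trunc}, and put $\eta_j=2^{-j}\Delta$. If $\varrho(s_n)>\eta$, then
$$\varrho(s_n)^{-\alpha}\le2\sum_{j=1}^\ell\eta_j^{-\alpha}\mathbf 1_{\{\varrho(s_n)\le\eta_j\}}.$$
By Lemmas \ref{L:trunc} and \ref{L:max}(iii), the grid function
$$b=c\Big(R^2N\,b^\eta+R^3\sigma^{p+1}\sum_{j=1}^\ell\eta_j^{-\alpha}b^{\eta_j}+R^2m\,2^{-2\ell/3}\Big)$$
satisfies $\D_\tau b_n\ge|r_n|$ for all $n$, if $c$ is large. Since $\alpha>1/2$, we have $\eta^\alpha\le c2^{-\ell/6}$. Lemma \ref{L:max}(ii) now gives $\max_n|e_n|\le\mathcal E(R)$.

Next we apply \eqref{e:quad} to $\psi$ with the weight $g(T-s)$. On the elements of the layers we use Lemma \ref{L:an} and a Taylor polynomial. On the elements of the cores we use \eqref{e:bounds} and a constant polynomial. Since $g$ is integrable,
$$\Big|\int_0^T\psi(s)g(T-s)\,ds-\sum_ng_n\psi(s_n)\Big|\le cR\sigma^{p+1}+cR^2\delta^\alpha .$$
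Also $\sum_ng_n=\int_0^Tg\le c$. Hence the exponents in Lemmas \ref{L:cf} and \ref{L:dcf} differ by at most $\mathcal E(R)$, after enlarging its constant. Both have nonpositive real part, and the exponential is $1$-Lipschitz on the left half-plane.
\end{proof}

\section{Convergence analysis: Bounded measurable payoff}
Let
$$\dtv=\sup_A|\mathbb P(Y\in A)-\mathbb P(Y^\tau\in A)|,$$
where $A$ runs over the Borel subsets of $\mathbb R^m$. Every bounded measurable payoff $f$ satisfies
$$\big|\E f(X_{T/m},\dots,X_T)-\E f(X^\tau_{T/m},\dots,X^\tau_T)\big|\le2\|f\|_\infty\dtv .$$
To pass from Theorem \ref{T:cf} to $\dtv$, we need decay at high frequencies and a tail bound, both uniform in the discretization.

\subsection{Decay and tail estimates}

\begin{lemma}\label{L:decay}
For all $u\in\mathbb R^m$,
$$\max\{|\phi(u)|,|\phi_\tau(u)|\}\le\exp\Big(c_2m-\frac{c_2}{m}\sum_{k=1}^m|u_k|\Big).$$
\end{lemma}
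\begin{proof}
Let $\varrho_k=\varrho\,\mathbf 1_{(S_{k-1},S_k)}$, and put
$$b=\sum_kA_k\varrho_k,\qquad A_k=\epsilon\min\{m|u_k|,u_k^2\},$$
with $\epsilon\in(0,1]$ to be chosen. Each $\varrho_k$ is $1$-Lipschitz and vanishes at $0$. By \eqref{e:Dtau},
$$\D_\tau\varrho_k(s_n)\le s_n\kappa(s_n)+\alpha\int_0^{s_n}\kappa\le c .$$
Moreover $\D_\tau\varrho_k(s_n)\le0$ if $s_n\notin(S_{k-1},S_k)$. At a node in $(S_{k-1},S_k)$ we therefore have
$$\D_\tau b+\lambda b+\tfrac12\nu^2b^2\le cA_k+cA_k^2m^{-2}\le c\epsilon u_k^2\le\tfrac12\bar\rho^2u_k^2,$$
provided that $\epsilon$ is a small constant.

By \eqref{e:reim} and \eqref{e:dric}, $x_n=\re\psi_n$ satisfies $\D_\tau x\le\frac12\nu^2x^2-\lambda x-\frac12\bar\rho^2u^2$. Adding the two inequalities gives
$$\D_\tau(x+b)\le\big(\tfrac12\nu^2(x-b)-\lambda\big)(x+b).$$
The first factor on the right is nonpositive, so $x\le-b$ by Lemma \ref{L:max}(i).

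The function $b$ is linear on each element, $p\ge1$, and $g\ge g(T)>0$. Hence
$$\log|\phi_\tau(u)|\le-\sum_ng_nb(s_n)=-\int_0^Tb(s)g(T-s)\,ds\le-\frac{g(T)\Delta^2}{4}\sum_kA_k .$$
Since $\Delta^2A_k\ge\epsilon T^2(|u_k|/m-1)$, this proves the bound for $\phi_\tau$.

To obtain the bound for $\phi$, fix $p=1$ and $K$, take $\ell=\lceil18\log_2M\rceil$, and let $M\to\infty$. Then $\phi_\tau(u)\to\phi(u)$ by Theorem \ref{T:cf}.
\end{proof}

\begin{lemma}\label{L:tail}
For all $L>0$ we have $\mathbb P(|Y^\tau|_\infty>L)\le cm\,e^{-c_3L}$.
\end{lemma}
\begin{proof}
For real $y$, optional stopping gives
\begin{equation}\label{e:super}
\E_n\exp\big(y\zeta_n-\tfrac12y^2\xi_n\big)\le1,\qquad
\E_n\exp\big(y(\chi_n+\tfrac12\xi_n)-\tfrac12y^2\xi_n\big)\le1 .
\end{equation}
Let $U=\sum_n\xi_n$. Summing the second equation of \eqref{e:scheme} over $n$, we get
$$\kappa(T)U\le\sum_n(\kappa(s_n)+\lambda)\xi_n=\int_0^Tg+\nu\sum_n\zeta_n .$$
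For $y_0=\kappa(T)/\nu$ this implies $y_0\sum_n\zeta_n-\frac12y_0^2U\ge\frac12y_0^2U-c$. The first inequality in \eqref{e:super} then gives $\E\exp(y_0^2U/2)\le c$.

Choose $y>0$ with $y+y^2\le y_0^2$. By the second inequality in \eqref{e:super} and the Cauchy--Schwarz inequality,
$$\E\exp(\pm yY_k^\tau/2)\le\big(\E\exp((y+y^2)U/2)\big)^{1/2}\le c .$$
The claim follows from Markov's inequality and a union bound over $k$.
\end{proof}

\subsection{Error analysis in total variation}

\begin{lemma}\label{L:tv}
Let $L\ge m$, $K\ge c_0p^2$ and $M\ge2c_1m^2L^2$. Then
$$\dtv\le(cL)^{3m}\big(\mathcal E(mL)+e^{-c_4L}\big).$$
\end{lemma}
\begin{proof}
By Lemma \ref{L:decay}, $Y$ and $Y^\tau$ have bounded densities $f$ and $f_\tau$. Fourier inversion gives
\begin{align*}
\dtv=\int(f_\tau-f)_+&\le(2L)^m\|f-f_\tau\|_\infty+\mathbb P(|Y^\tau|_\infty>L)\\
&\le L^m\int_{\mathbb R^m}|\phi-\phi_\tau|\,du+cm\,e^{-c_3L}.
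\end{align*}
By Theorem \ref{T:cf}, the cube $|u|_\infty\le mL$ contributes at most $(2mL)^m\mathcal E(mL)$ to the integral. By Lemma \ref{L:decay}, its complement contributes at most
$$2m\,e^{c_2m}(2m/c_2)^me^{-c_2L}.$$
Since $m\le L$, the estimate follows.
\end{proof}

\begin{theorem}[ID$(p+1)$-IG, fixed degree]\label{T:alg}
Fix $m,p\ge1$ and $K\ge c_0p^2$, and let $\ell=\lceil6(p+2)\log_2M\rceil$. There is $C$, independent of $M$, such that
$$\dtv\le CN^{-p-1}(\log N)^C .$$
\end{theorem}
\begin{proof}
We have $M\le N\le CM\log M$ and $2^{-\ell/6}\le M^{-p-2}$. Take $L=c_4^{-1}(p+1)\log M$. For large $M$ the hypotheses of Lemma \ref{L:tv} hold, and
$$\mathcal E(mL)+e^{-c_4L}\le CM^{-p-1}(\log M)^C .$$
This proves the claim for large $M$. For the remaining values of $M$, use $\dtv\le1$.
\end{proof}

\begin{theorem}[ID$(p+1)$-IG, growing degree]\label{T:exp}
There are constants $c_5,c_6,c_7$, independent of $m$, with the following property. For an integer $L\ge c_5m\log(2m)$, choose
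$$p=\ell=L,\qquad K=\lceil c_0L^2\rceil,\qquad M=\lceil2c_1m^2L^2\rceil .$$
Then
$$N\le c_6m^3L^5,\qquad\dtv\le e^{-c_7L}\le\exp\big(-c\,(N/m^3)^{1/5}\big).$$
In particular, for every $\varepsilon\in(0,1)$ we can achieve $\dtv\le\varepsilon$ with
$$N\le c\,m^3\big(m\log(2m)+\log(1/\varepsilon)\big)^5 .$$
\end{theorem}
\begin{proof}
The bound on $N$ follows from $N=2m(\ell+1)MK$. We take $c_5\ge2$, so that $L\ge m$. For $R=mL$ we have $c_1R^2/M\le1/2$, and therefore $\mathcal E(mL)\le cL^{13}2^{-L/6}$. Lemma \ref{L:tv} gives
$$\dtv\le(cL)^{16m}e^{-2c_7L},\qquad 2c_7=\min\{c_4,\tfrac16\log2\}.$$
If $c_5$ is large, then $L\ge c_5m\log(2m)$ implies $16m\log(cL)\le c_7L$. This proves $\dtv\le e^{-c_7L}$. For the last statement, take the smallest admissible $L$ with $c_7L\ge\log(1/\varepsilon)$.
\end{proof}

\begin{remark}\rm
For a bounded range of frequencies, the number of steps is almost linear in $m$. With $p=\ell=L$, $K=\lceil c_0L^2\rceil$ and $M=\lceil2c_1R^2\rceil$, we have $N\le cmR^2L^3$, and Theorem \ref{T:cf} gives $|\phi-\phi_\tau|\le cm^2R^4L^32^{-L/6}$ on $|u|_\infty\le R$.
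\end{remark}

\section{Implementation}
The weights are deterministic and are computed once. On each window, \eqref{e:ID} with $q_j\ge0$ is a linear feasibility problem with $p+1$ equations and at most $2K$ unknowns. Its right-hand sides are repeated integrals of power functions. Any solution may be used, since the lower bound on $K$ serves only to guarantee that one exists.

For $p=1$ the weights are explicit. One splits the mass $\int_I\omega$ between the two nodes adjacent to the barycentre of $\omega$, so that the first moment is preserved. This is possible whenever $K\ge2(2-\alpha)/(1-\alpha)$.

An inverse Gaussian variable can be generated from one normal and one uniform variable \cite{MSH}. One path of \eqref{e:scheme} therefore needs $3N$ standard random numbers and $O(N^2)$ operations in real arithmetic. By Theorem \ref{T:exp}, the cost of a sample within total variation $\varepsilon$ of the exact law is polynomial in $m$ and $\log(1/\varepsilon)$.

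\begin{remark}\rm
By Girsanov's theorem, $\E_ne^{\chi_n}=\E_n\exp(\rho\zeta_n-\frac12\rho^2\xi_n)$ is the probability that a Brownian motion with drift $d_n+\lambda-\rho\nu$ and variance $\nu^2$ reaches the level $a_n$. For $\rho\le0$ this probability is one, so the discrete price $e^{X^\tau}$ is an exact martingale. By put--call parity, the error for a call option is then at most its strike times $\dtv$.
\end{remark}

\section{Conclusions}
The quadrature of a singular source can be carried out at every order with nonnegative weights. Applied to the rough Heston model, it gives positivity-preserving schemes that converge in total variation with arbitrary algebraic order, and root-exponentially when the degree grows.

The results concern the log-price at equidistant monitoring dates. They do not cover the spot variance or continuously monitored payoffs. We do not claim that the exponents in Theorem \ref{T:exp} are optimal, and we have not tested the scheme numerically. Natural next steps are to reduce the dependence on $m$ and to treat Volterra equations that are not affine.

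\end{document}
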